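\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ass}[Th]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{An elementary construction of the stochastic integral\\
of $p$-summing operators\\
with respect to cylindrical L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Kosmala and Riedle on integrating $p$-summing operators, $p\in[1,2]$, with respect to a cylindrical L\'evy process. Fubini's theorem takes the place of the Radonification theory of cylindrical measures. Their Radon--Nikodym assumption is not needed, and their existence theorem for stochastic evolution equations follows without the approximation property.
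\end{abstract}

\section{Introduction}

A cylindrical L\'evy process $L$ in a Banach space $E$ is a model of noise with jumps which can be observed only through linear functionals \cite{AR}. Its increments need not be random vectors in $E$. An integrand therefore has to turn them into random vectors, and a useful integration theory has to say how large these vectors are.

In Hilbert spaces, the integral was constructed by Riedle \cite{R} under weak second moments, and by Jakubowski and Riedle \cite{JR} and Bod\'o and Riedle \cite{BR} without any moments; see \cite{BCJR} for the resulting evolution equations. For Banach spaces, Kosmala and Riedle \cite[Th.\ 7]{KR} proved the estimate
\[
\E\,\Big\lVert \int_0^T \Psi(s)\,\ud L(s)\Big\rVert^p
\le c\;\E\int_0^T \pi_p(\Psi(s))^p\,\ud s .
\]
Here $L$ has no Gaussian part, its L\'evy measure has weak $p$-th moments, and $\Psi$ is a predictable process of $p$-summing operators from $E$ into a space $F$ of martingale type $p$. Integration by $p$-summing operators is also studied in the thesis of Wang \cite{W}. We know of no earlier simplification of the proof in \cite{KR}.

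That proof imports three results: the theorem of Kwapie\'n and Schwartz that $p$-summing operators are $p$-Radonifying (\cite{K}, \cite[Sec.\ VI.5]{VTC}), Schwartz's moment inequality for images of cylindrical measures \cite{S1,S2}, and the $L^p$-estimate for compensated Poisson integrals \cite[Th.\ 8.23]{PZ}. It then splits $L$ into two cylindrical L\'evy processes and applies the closed graph theorem three times, once in an auxiliary Banach space of processes.

The proof in this work uses none of the three results. Its starting point is that a cylindrical random variable $Y$ is already a genuine random variable in a suitable space. If $\rho$ is a Pietsch measure of a $p$-summing operator $\psi$, then Fubini's theorem makes $x^*\mapsto Yx^*$ a random element of $L^p(\rho)$, and this element lies in the subspace through which $\psi$ factors. One paragraph thus yields both the Radonified increment and its norm. What we need to know about $L$ follows from the inequality $1-e^{-r}\le r$ and one application of Baire's theorem. No result on $p$-summing operators, cylindrical measures or stochastic integrals is quoted in the proof of the main theorem. As a by-product, $F$ need not have the Radon--Nikodym property when $p=1$.

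The individual devices are classical. The scheme of Radonifying the increments and adding them up by a martingale inequality is that of \cite{R,KR}. Theorem \ref{th_radon} is a form of the Kwapie\'n--Schwartz theorem, and we claim no novelty for its statement. Pietsch's inequality is combined with Fubini's theorem for $E$-valued random variables in \cite[Rem.\ 2]{KR}, and for Gaussian sums in the proof of a result of Linde and Pietsch, see \cite[Prop.\ 12.1]{N}. Bochner integration over the ball of a separable dual goes back at least to Persson \cite{Pe}. The cosine formula with symmetrisation is the method of von Bahr and Esseen \cite{BE}; for its use with L\'evy processes see Deng and Schilling \cite{DS}. Our contribution is to show that these devices suffice for the whole theorem.

Section \ref{sec_prelim} fixes the notation, and Section \ref{sec_summing} contains the facts on $p$-summing operators. The main result is Theorem \ref{th_main} in Section \ref{sec_integral}, which depends only on Lemma \ref{lem_pietsch}, Theorem \ref{th_radon} and Lemma \ref{lem_moment}. In Section \ref{sec_existence} we also shorten the proof of the application \cite[Th.\ 15]{KR} to evolution equations, and remove the approximation property from its hypotheses.

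\section{Preliminaries}
\label{sec_prelim}

Fix $T>0$ and $p\in[1,2]$, with conjugate exponent $p'$. Throughout, $E$ and $F$ are real Banach spaces and $E^*$ is separable. In \cite{KR} the standing assumption is that both $E^*$ and $F^*$ are separable; for arbitrary $E$ see Remark \ref{rem_general}. The closed unit ball of $E^*$ is $B_{E^*}$.

We work on a filtered probability space $(\Omega,\F,(\F_t),P)$ and put $\norm{X}_p=(\E\norm{X}^p)^{1/p}$. As in \cite{KR}, vector-valued random variables and processes are separably valued. In particular, an $F$-valued random variable $X$ is determined almost surely by the variables $y^*(X)$, $y^*\in F^*$.

A \emph{cylindrical random variable} is a linear map from $E^*$ to the real random variables which is continuous for convergence in probability. A family $(L(t):t\ge0)$ of such maps is a \emph{cylindrical L\'evy process} if $(L(t)x_1^*,\dots,L(t)x_n^*)_{t\ge0}$ is an $(\F_t)$-L\'evy process for any $x_1^*,\dots,x_n^*\in E^*$. For $s<t$, the $\sigma$-field
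\[
\G_{s,t}:=\sigma\big((L(t)-L(s))x^* : x^*\in E^*\big)
\]
is then contained in $\F_t$ and independent of $\F_s$. That $L$ has \emph{characteristics} $(b,0,\nu)$ means that each real process $L(\cdot)x^*$ has drift term $b(x^*)$, no Gaussian part, and L\'evy measure $\nu_{x^*}:=\nu\circ(x^*)^{-1}$. We use this only through the identity
\begin{equation}
\label{eq_LK}
\big\lvert\E\, e^{iuL(t)x^*}\big\rvert^2
=\exp\Big(-2t\int_\R(1-\cos u\beta)\,\nu_{x^*}(\ud\beta)\Big),\qquad u\in\R .
\end{equation}

The space $\Pi_p(E,F)$ of \emph{$p$-summing operators} consists of the linear maps $\psi\colon E\to F$ for which some $c\ge0$ satisfies
\[
\sum_k\norm{\psi x_k}^p\le c^p\sup_{x^*\in B_{E^*}}\sum_k\abs{x^*(x_k)}^p
\]
for all finite families $(x_k)$ in $E$. The least such $c$ is the norm $\pi_p(\psi)$. Clearly $\norm{\psi}\le\pi_p(\psi)$, and $\pi_p(R\psi)\le\norm{R}\pi_p(\psi)$ for bounded operators $R$.

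The space $F$ has \emph{martingale type $p$}, with constant $C_p$, if
\begin{equation}
\label{eq_type}
\E\Big\lVert\sum_k d_k\Big\rVert^p\le C_p\sum_k\E\norm{d_k}^p
\end{equation}
for every finite martingale difference sequence $(d_k)$ in $L^p(\Omega;F)$. Every Banach space has martingale type $1$.

\section{Some facts on $p$-summing operators}
\label{sec_summing}

We recall Pietsch's inequality \cite{Pi} together with its standard proof.

\begin{Lem}
\label{lem_pietsch}
For each $\psi\in\Pi_p(E,F)$ there is a Radon probability measure $\rho$ on the weak$^*$ compact set $B_{E^*}$ such that
\[
\norm{\psi x}^p\le\pi_p(\psi)^p\int\abs{x^*(x)}^p\,\rho(\ud x^*)\qquad\text{for all }x\in E .
\]
\end{Lem}

\begin{proof}
The functions $x^*\mapsto\sum_k\big(\norm{\psi x_k}^p-\pi_p(\psi)^p\abs{x^*(x_k)}^p\big)$, for finite families $(x_k)$, form a convex cone in $C(B_{E^*})$. By the definition of $\pi_p(\psi)$, this cone misses the open convex cone of strictly positive functions. A separating functional, once normalised, is a probability measure $\rho$ which is non-positive on the first cone.
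\end{proof}

Define $j\colon E\to L^p(\rho)$ by $(jx)(x^*)=x^*(x)$, and let $H$ be the closure of $j(E)$. The lemma says that
\begin{equation}
\label{eq_factor}
\psi=vj\qquad\text{for an operator }v\colon H\to F\text{ with }\norm{v}\le\pi_p(\psi).
\end{equation}
Since $E^*$ is separable, every norm open set is a countable union of closed balls, and these are weak$^*$ closed. Hence $\rho$ is a Borel measure on the separable metric space $(B_{E^*},\norm{\cdot})$. Consequently $L^p(\rho)$ is separable, and bounded norm continuous maps from $B_{E^*}$ into a Banach space are Bochner integrable.

\begin{Th}[Radonification]
\label{th_radon}
Let $\G\subseteq\F$ be a $\sigma$-field, $Y\colon E^*\to L^p(\Omega,\G,P)$ a bounded operator and $\psi\in\Pi_p(E,F)$. Then there is a unique $X\in L^p(\Omega,\G,P;F)$ with $y^*(X)=Y\psi^*y^*$ for all $y^*\in F^*$, and
\[
\norm{X}_p\le\pi_p(\psi)\norm{Y}.
\]
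\end{Th}

\begin{proof}
Equip $\Omega$ with $\G$. By Fubini's theorem, $L^p(\rho;L^p(P))$ and $L^p(P;L^p(\rho))$ are the same space, namely the completion of $L^p(\rho)\otimes L^p(P)$ in the norm of $L^p(\rho\otimes P)$. The restriction of $Y$ to $B_{E^*}$ belongs to the former. It therefore defines an $L^p(\rho)$-valued random variable $Z$ with
\[
\E\norm{Z}^p=\int\E\abs{Yx^*}^p\,\rho(\ud x^*)\le\norm{Y}^p .
\]
For $g\in L^{p'}(\rho)$ we have, almost surely,
\begin{equation}
\label{eq_Z}
\langle Z,g\rangle=\int g(x^*)\,Yx^*\,\rho(\ud x^*)
=Y\Big(\int g(x^*)\,x^*\,\rho(\ud x^*)\Big)=Yj^*g .
\end{equation}
As $L^p(\rho)$ is separable, $H$ is the common kernel of countably many $g\in L^{p'}(\rho)$. These satisfy $j^*g=0$, so $Z\in H$ almost surely by \eqref{eq_Z}.

Put $X:=vZ$, so that the norm estimate follows from \eqref{eq_factor}. Given $y^*\in F^*$, extend $v^*y^*\in H^*$ to some $g\in L^{p'}(\rho)$. Then $j^*g=\psi^*y^*$, and \eqref{eq_Z} gives $y^*(X)=\langle Z,g\rangle=Y\psi^*y^*$. These identities determine $X$.
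\end{proof}

The next lemma plays no part in the construction of the integral. It serves only to check measurability in Section \ref{sec_existence}, where it replaces \cite[Th.\ 3]{KR}. The weights in its proof are the usual device for splitting a compact factor off a quasi-$p$-nuclear operator; compare \cite{Pe,PP}.

\begin{Lem}
\label{lem_strong}
If $\psi\in\Pi_p(E,F)$ and the bounded operators $R_n\colon F\to F$ tend to $0$ strongly, then $\pi_p(R_n\psi)\to0$.
\end{Lem}

\begin{proof}
In $L^p(\rho;E^*)$, write the inclusion $B_{E^*}\to E^*$ as a series $\sum_{k\ge1}f_k$ of simple functions with $c:=\sum_k2^k\norm{f_k}_{L^p(\rho;E^*)}<\infty$. The operators $j_k\colon E\to L^p(\rho)$, $j_kx:=\langle x,f_k(\cdot)\rangle$, have finite rank and sum to $j$. Directly from the definition, $\pi_p(j_k)\le\norm{f_k}_{L^p(\rho;E^*)}$. The set
\[
C:=\Big\{\sum_k h_k : h_k\in j_k(E),\ \norm{h_k}\le2^{-k}\Big\}
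\]
is compact, being a continuous image of a product of finite-dimensional balls. With $\abs{x}:=\sum_k2^k\norm{j_kx}$ we have $jx\in\abs{x}\,(C\cap H)$. Hence $\norm{R_n\psi x}\le\varepsilon_n\abs{x}$, where $\varepsilon_n:=\sup_{h\in C\cap H}\norm{R_nvh}$, and Minkowski's inequality gives $\pi_p(R_n\psi)\le c\,\varepsilon_n$. Finally $\varepsilon_n\to0$, because a strongly convergent sequence of operators converges uniformly on compact sets.
\end{proof}

\section{Radonified increments and the stochastic integral}
\label{sec_integral}

From now on $L$ is a cylindrical L\'evy process with characteristics $(b,0,\nu)$ such that
\begin{equation}
\label{eq_moment}
\int_E\abs{x^*(x)}^p\,\nu(\ud x)=\int_\R\abs{\beta}^p\,\nu_{x^*}(\ud\beta)<\infty
\qquad\text{for all }x^*\in E^* .
\end{equation}

\begin{Lem}
\label{lem_moment}
The constant
\[
\kappa:=\sup\big\{t^{-1/p}\norm{L(t)x^*}_p : 0<t\le T,\ x^*\in B_{E^*}\big\}
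\]
is finite.
\end{Lem}

\begin{proof}
Let $\xi=L(t)x^*$ and let $\xi'$ be an independent copy. From \eqref{eq_LK} and $1-e^{-r}\le r$ we get
\[
\E\big[1-\cos u(\xi-\xi')\big]\le2t\int_\R(1-\cos u\beta)\,\nu_{x^*}(\ud\beta).
\]
If $p<2$, integrate against $u^{-1-p}\,\ud u$, noting that $\int_0^\infty(1-\cos u\beta)u^{-1-p}\,\ud u$ is a finite positive constant times $\abs{\beta}^p$. If $p=2$, use $1-\cos r\le r^2/2$ on the right, divide by $u^2$ and apply Fatou's lemma as $u\to0$. In both cases
\[
\E\abs{\xi-\xi'}^p\le2t\int_\R\abs{\beta}^p\,\nu_{x^*}(\ud\beta).
\]
Thus $\xi\in L^p$ by Fubini's theorem, and $\norm{\xi-\E\xi}_p\le\norm{\xi-\xi'}_p$ by Jensen's inequality. Since $\E\xi=t\,\E[L(1)x^*]$, the seminorm
\[
N(x^*):=\sup_{0<t\le T}t^{-1/p}\norm{L(t)x^*}_p
\]
is finite on $E^*$. The sets $\{N\le n\}$ are closed by Fatou's lemma, as each $L(t)$ is continuous in probability. By Baire's theorem one of them contains a ball, so $N$ is bounded on $B_{E^*}$.
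\end{proof}

Let $0\le s<t\le T$ and $\psi\in\Pi_p(E,F)$. Theorem \ref{th_radon}, applied to $Y=L(t)-L(s)$ and $\G=\G_{s,t}$, gives the \emph{Radonified increment} $J_{s,t}(\psi)$. It is $\F_t$-measurable, independent of $\F_s$, and characterised by
\begin{equation}
\label{eq_J}
y^*\big(J_{s,t}(\psi)\big)=(L(t)-L(s))\psi^*y^*\qquad\text{for all }y^*\in F^* .
\end{equation}
Moreover,
\begin{equation}
\label{eq_two}
\E\norm{J_{s,t}(\psi)}^p\le\kappa^p\,(t-s)\,\pi_p(\psi)^p,
\qquad
\norm{\E J_{s,t}(\psi)}\le\kappa\,T^{1/p-1}(t-s)\,\pi_p(\psi).
\end{equation}
The first bound is that of Theorem \ref{th_radon}. The second holds because the right-hand side of \eqref{eq_J} has mean $\frac{t-s}{T}\,\E[L(T)\psi^*y^*]$.

The integrands and the integral are those of \cite{KR}. With $\mathcal{P}$ the predictable $\sigma$-field, put
\[
\Lambda:=L^p\big([0,T]\times\Omega,\mathcal{P},\ud t\otimes P;\Pi_p(E,F)\big),
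\qquad
\norm{\Psi}_\Lambda^p=\E\int_0^T\pi_p(\Psi(s))^p\,\ud s .
\]
Call $\Psi\in\Lambda$ \emph{simple} if on $(0,T]$ it has the form
\[
\Psi=\sum_{k=0}^{n-1}\1_{(t_k,t_{k+1}]}\Psi_k,\qquad\Psi_k=\sum_i\1_{A_{k,i}}\psi_{k,i},
\]
where $0=t_0<\dots<t_n=T$, the sets $(A_{k,i})_i$ form a finite $\F_{t_k}$-measurable partition of $\Omega$, and $\psi_{k,i}\in\Pi_p(E,F)$. For such $\Psi$ let
\begin{equation}
\label{eq_I}
I(\Psi):=\sum_{k=0}^{n-1}D_k,\qquad D_k:=\sum_i\1_{A_{k,i}}J_{t_k,t_{k+1}}(\psi_{k,i}).
\end{equation}
By \eqref{eq_J}, $I(\Psi)$ is linear in $\Psi$ and does not depend on the representation.

\begin{Th}[stochastic integration]
\label{th_main}
Let $L$ have characteristics $(b,0,\nu)$ and satisfy \eqref{eq_moment}, and let $F$ have martingale type $p$. Then $I$ extends uniquely to a bounded operator $I\colon\Lambda\to L^p(\Omega,\F_T,P;F)$, and
\[
\norm{I}\le\big(1+2C_p^{1/p}\big)\,\kappa .
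\]
\end{Th}

\begin{proof}
Let $\Psi$ be simple and put $m_k:=\E[D_k\mid\F_{t_k}]$. The Radonified increments in $D_k$ are independent of $\F_{t_k}$, so \eqref{eq_two} gives
\[
\sum_k\E\norm{D_k}^p\le\kappa^p\norm{\Psi}_\Lambda^p,
\qquad
\sum_k\norm{m_k}\le\kappa\,T^{1/p-1}\int_0^T\pi_p(\Psi(s))\,\ud s .
\]
The $D_k-m_k$ are martingale differences with $\norm{D_k-m_k}_p\le2\norm{D_k}_p$. By \eqref{eq_type} and H\"older's inequality,
\[
\norm{I(\Psi)}_p
\le\Big\lVert\sum_k(D_k-m_k)\Big\rVert_p+\Big\lVert\sum_k m_k\Big\rVert_p
\le2C_p^{1/p}\kappa\,\norm{\Psi}_\Lambda+\kappa\,\norm{\Psi}_\Lambda .
\]
It remains to note that simple processes are dense in $\Lambda$. The functions $\1_Q\psi$ with $Q\in\mathcal{P}$ span a dense subspace. Each such $Q$ can be approximated in measure by finite unions of rectangles $(s,t]\times A$ with $A\in\F_s$, since these unions form an algebra which generates $\mathcal{P}$ on $(0,T]\times\Omega$.
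\end{proof}

This proves \cite[Th.\ 7]{KR}, without the Radon--Nikodym property of $F$ and without separability of $F^*$.

\begin{Rem}
If $F\ne\{0\}$, the integrands $\1_{(0,t]}\,x^*\otimes y$ show that $\norm{I}\ge\kappa$. So $\kappa$ equals the norm of $I$ up to a factor depending only on $p$ and $F$. The assumptions on the characteristics were used only to obtain $\kappa<\infty$.
\end{Rem}

\begin{Rem}
\label{rem_general}
Although \cite{KR} assumes $E^*$ to be separable, one may ask about arbitrary $E$. Theorem \ref{th_main} remains true if, as in \cite{KR}, $F$ has the Radon--Nikodym property when $p=1$. For $p>1$ this property is automatic, since spaces of martingale type $p$ are reflexive \cite{Ps}.

Only Theorem \ref{th_radon} needs another argument, and the usual one by vector measures applies. The bidual $\psi^{**}$ maps $E^{**}$ into $F$, and $\pi_p(\psi^{**})=\pi_p(\psi)$ \cite[2.17 and 2.19]{DJT}. For $A\in\G$ put $m(A):=\psi^{**}Y^*\1_A$. For a finite partition $(A_i)$ into sets of positive probability, Goldstine's theorem and H\"older's inequality give
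\[
\sum_i\frac{\norm{m(A_i)}^p}{P(A_i)^{p-1}}
\le\pi_p(\psi)^p\sup_{x^*\in B_{E^*}}\sum_i\frac{\abs{\E[\1_{A_i}Yx^*]}^p}{P(A_i)^{p-1}}
\le\pi_p(\psi)^p\norm{Y}^p .
\]
So $m$ has bounded variation. As $y^*(m(A))=\E[\1_AY\psi^*y^*]$, it is also countably additive and absolutely continuous, and its density $X$ satisfies $y^*(X)=Y\psi^*y^*$. The left-hand side above is the $p$-th moment of the conditional expectation of $X$ given $(A_i)$. Along a suitable sequence of partitions these conditional expectations converge to $X$, and Fatou's lemma gives $\norm{X}_p\le\pi_p(\psi)\norm{Y}$.
\end{Rem}

\section{Existence and uniqueness of a mild solution}
\label{sec_existence}

Under the assumptions of Theorem \ref{th_main}, write $\int_r^t\Psi\,\ud L:=I(\1_{(r,t]}\Psi)$. This random variable is $\F_t$-measurable, and
\begin{equation}
\label{eq_commute}
R\int_r^t\Psi\,\ud L=\int_r^tR\Psi\,\ud L
\end{equation}
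for every bounded operator $R$ on $F$. Both facts are clear from \eqref{eq_J} and \eqref{eq_I} for simple $\Psi$, and follow by continuity in general.

Let $A$ generate a $C_0$-semigroup $S$ on $F$, let $B\colon F\to F$ and $G\colon F\to\Pi_p(E,F)$, and consider
\begin{equation}
\label{eq_spde}
\ud X(t)=\big(AX(t)+B(X(t))\big)\,\ud t+G(X(t))\,\ud L(t),\qquad X(0)=X_0 .
\end{equation}
Let $\mathcal{H}$ be the space of predictable $F$-valued processes with $\norm{X}_{\mathcal H}:=\sup_{t\le T}\norm{X(t)}_p<\infty$, where modifications are identified. A \emph{mild solution} is an $X\in\mathcal{H}$ such that, for each $t\in[0,T]$, $X(t)$ is almost surely equal to
\[
KX(t):=S(t)X_0+\int_0^tS(t-s)B(X(s))\,\ud s+\int_0^tS(t-s)G(X(s))\,\ud L(s).
\]

\begin{Ass}
\label{ass}
The initial value $X_0$ lies in $L^p(\Omega,\F_0,P;F)$. There are non-negative functions $f\in L^1(0,T)$ and $g\in L^p(0,T)$ such that, for all $t\in(0,T]$ and $x,y\in F$,
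\begin{align*}
\norm{S(t)B(x)}&\le f(t)(1+\norm{x}), &
\norm{S(t)(B(x)-B(y))}&\le f(t)\norm{x-y},\\
\pi_p\big(S(t)G(x)\big)&\le g(t)(1+\norm{x}), &
\pi_p\big(S(t)(G(x)-G(y))\big)&\le g(t)\norm{x-y}.
\end{align*}
\end{Ass}

As in \cite{KR}, we use the standard contraction argument in a weighted norm. The saving is that \eqref{eq_commute} gives predictability directly, so that no proof of stochastic continuity is required.

\begin{Th}
\label{th_spde}
Under the assumptions of Theorem \ref{th_main} and Assumption \ref{ass}, equation \eqref{eq_spde} has a unique mild solution.
\end{Th}

\begin{proof}
The space $\mathcal{H}$ is complete. Indeed, if $\sum_n\norm{X^{n+1}-X^n}_{\mathcal H}<\infty$, then $X^n(t)$ converges almost surely for each $t$. The pointwise limit, set to $0$ where it does not exist, is predictable and is the limit in $\mathcal{H}$.

By Lemma \ref{lem_strong}, the map $(h,\psi)\mapsto S(h)\psi$ is continuous from $[0,T]\times\Pi_p(E,F)$ to $\Pi_p(E,F)$. Writing $S(t)G(x)=S(t-\delta)S(\delta)G(x)$ for $0<\delta<t$, we see that $(t,x)\mapsto S(t)G(x)$ is continuous on $(0,T]\times F$. So is $(t,x)\mapsto S(t)B(x)$. Hence, for $X\in\mathcal{H}$, the integrands in $KX(t)$ are predictable, and they are integrable by Assumption \ref{ass}.

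For $r\le t$, \eqref{eq_commute} shows that $KX(t)-S(t-r)KX(r)$ consists of the two integrals in $KX(t)$, taken over $(r,t]$ only. By Minkowski's inequality and Theorem \ref{th_main},
\[
\norm{KX(t)-S(t-r)KX(r)}_p
\le(1+\norm{X}_{\mathcal H})\big(\norm{f}_{L^1(0,t-r)}+\norm{I}\,\norm{g}_{L^p(0,t-r)}\big).
\]
Let $r_k=kT/n$. The process which equals $X_0$ at $t=0$ and $S(t-r_k)KX(r_k)$ for $t\in(r_k,r_{k+1}]$ is adapted and left-continuous, and belongs to $\mathcal{H}$. As $n\to\infty$ it converges to $KX(t)$ in $L^p$, uniformly in $t$. Since $\mathcal{H}$ is complete, $KX$ has a modification in $\mathcal{H}$.

Finally, in the equivalent norm $\norm{X}_{(\lambda)}:=\sup_{t\le T}e^{-\lambda t}\norm{X(t)}_p$, the same two inequalities give
\[
\norm{KX-KX'}_{(\lambda)}
\le\bigg(\int_0^Te^{-\lambda s}f(s)\,\ud s
+\norm{I}\Big(\int_0^Te^{-p\lambda s}g(s)^p\,\ud s\Big)^{1/p}\bigg)\norm{X-X'}_{(\lambda)} .
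\]
The factor tends to $0$ as $\lambda\to\infty$, so $K$ has exactly one fixed point in $\mathcal{H}$.
\end{proof}

\begin{Rem}
The statement of \cite[Th.\ 15]{KR} offers reflexivity of $E$ as an alternative to separability of $E^*$. This case is covered as well. We used separability only to know that $\rho$ is carried by a norm separable set. If $E$ is reflexive, then $\rho$ is a Radon measure on a weakly compact subset of a Banach space, and such a measure has norm separable support; see \cite{L}.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{AR} D.~Applebaum and M.~Riedle. Cylindrical L\'evy processes in Banach spaces. \emph{Proc.\ Lond.\ Math.\ Soc.} 101 (2010), 697--726.

\bibitem{BE} B.~von Bahr and C.-G.~Esseen. Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann.\ Math.\ Statist.} 36 (1965), 299--303.

\bibitem{BCJR} G.~Bod\'o, S.~Cox, A.~Jakubowski and M.~Riedle. Stochastic evolution equations driven by arbitrary cylindrical L\'evy processes. arXiv:2605.13727, 2026.

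\bibitem{BR} G.~Bod\'o and M.~Riedle. Stochastic integration with respect to cylindrical L\'evy processes in Hilbert spaces. \emph{J.\ Lond.\ Math.\ Soc.} 112 (2025), e70298.

\bibitem{DS} C.-S.~Deng and R.~L.~Schilling. On shift Harnack inequalities for subordinate semigroups and moment estimates for L\'evy processes. \emph{Stochastic Process.\ Appl.} 125 (2015), 3851--3878.

\bibitem{DJT} J.~Diestel, H.~Jarchow and A.~Tonge. \emph{Absolutely Summing Operators}. Cambridge University Press, 1995.

\bibitem{JR} A.~Jakubowski and M.~Riedle. Stochastic integration with respect to cylindrical L\'evy processes. \emph{Ann.\ Probab.} 45 (2017), 4273--4306.

\bibitem{KR} T.~Kosmala and M.~Riedle. Stochastic integration with respect to cylindrical L\'evy processes by $p$-summing operators. \emph{J.\ Theoret.\ Probab.} 34 (2021), 477--497. Statements are numbered as in arXiv:1912.04029.

\bibitem{K} S.~Kwapie\'n. On a theorem of L.~Schwartz and its applications to absolutely summing operators. \emph{Studia Math.} 38 (1970), 193--201.

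\bibitem{L} J.~Lindenstrauss. Weakly compact sets---their topological properties and the Banach spaces they generate. In \emph{Symposium on Infinite Dimensional Topology}, Ann.\ of Math.\ Studies 69, Princeton University Press, 1972, 235--273.

\bibitem{N} J.~van Neerven. $\gamma$-Radonifying operators -- a survey. arXiv:0911.3788, 2009.

\bibitem{Pe} A.~Persson. On some properties of $p$-nuclear and $p$-integral operators. \emph{Studia Math.} 33 (1969), 213--222.

\bibitem{PP} A.~Persson and A.~Pietsch. $p$-nukleare und $p$-integrale Abbildungen in Banachr\"aumen. \emph{Studia Math.} 33 (1969), 19--62.

\bibitem{PZ} S.~Peszat and J.~Zabczyk. \emph{Stochastic Partial Differential Equations with L\'evy Noise}. Cambridge University Press, 2007.

\bibitem{Pi} A.~Pietsch. Absolut $p$-summierende Abbildungen in normierten R\"aumen. \emph{Studia Math.} 28 (1967), 333--353.

\bibitem{Ps} G.~Pisier. Martingales with values in uniformly convex spaces. \emph{Israel J.\ Math.} 20 (1975), 326--350.

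\bibitem{R} M.~Riedle. Stochastic integration with respect to cylindrical L\'evy processes in Hilbert spaces: an $L^2$ approach. \emph{Infin.\ Dimens.\ Anal.\ Quantum Probab.\ Relat.\ Top.} 17 (2014), 1450008.

\bibitem{S1} L.~Schwartz. Applications $p$-sommantes et $p$-radonifiantes. \emph{S\'eminaire Maurey--Schwartz} 1972--1973, exp.\ no.~3.

\bibitem{S2} L.~Schwartz. \emph{Geometry and Probability in Banach Spaces}. Lecture Notes in Math.\ 852, Springer, 1981.

\bibitem{VTC} N.~N.~Vakhania, V.~I.~Tarieladze and S.~A.~Chobanyan. \emph{Probability Distributions on Banach Spaces}. Reidel, 1987.

\bibitem{W} L.~Wang. \emph{A Study of Stochastic Differential Equations Driven by Cylindrical L\'evy Processes}. PhD thesis, University of York, 2025.

\end{thebibliography}

\end{document}
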